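\documentclass[twoside,10pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\intz}{\mathbb{Z}}
\newcommand{\rear}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lea}{\lessapprox}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Oscillations of Hecke Eigenvalues at Primes]{\bf Oscillations of Hecke Eigenvalues at Primes:\\ Below the Exponent $5/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hecke eigenvalues of a holomorphic cusp form, twisted by $e(\alpha\sqrt p)$ and summed over the primes $p\le N$, give a total of $O(N^{29/36+\epsilon})$. This lowers the exponent $5/6$ of L. Zhao. Under the Lindel\"of hypothesis for the Riemann zeta-function alone, the exponent becomes $4/5$.
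\end{abstract}

\maketitle

\section{History and Introduction}

Let $f$ be a holomorphic Hecke cusp form for $SL_2(\intz)$, and let $\lambda(n)$ be its eigenvalues, normalized so that $L(s,f)=\sum\lambda(n)n^{-s}$ has the critical line $\Re s=1/2$. For fixed $\alpha>0$, we study the sum
\begin{equation}\label{sum}
S(N)=\sum_{n\le N}\lambda(n)\Lambda(n)e(\alpha\sqrt n),
\end{equation}
where $\Lambda$ is the von Mangoldt function.

Without the factor $\lambda(n)$, the problem goes back to Vinogradov \cite{V}, who obtained the exponent $7/8$. Ren \cite{R} reached $4/5$ by means of zero-density estimates. Iwaniec, Luo and Sarnak \cite{ILS} connected such sums with the low-lying zeros of automorphic $L$-functions. Under strong hypotheses, they also found that $S(N)$ can have a main term of order $N^{3/4}$. The best estimate to be expected for all $\alpha$ is therefore $S(N)\ll N^{3/4+\epsilon}$.

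Zhao \cite{Z} proved that $S(N)\ll N^{5/6}(\log 3N)^{21}$. Jiang and L\"u \cite{JL} refined this work and extended it to other phases and to Maass forms, and Ye \cite{Y} has treated short intervals. As far as we know, the exponent $5/6$ has not been lowered. We prove the following.

\begin{theorem}\label{main}
For every $\epsilon>0$, we have
\[
S(N)\ll N^{\frac{29}{36}+\epsilon},
\]
where the implied constant depends on $\alpha$, $f$ and $\epsilon$.
\end{theorem}

\begin{theorem}\label{mainLH}
Suppose that $\zeta(\frac12+it)\ll_\epsilon(2+|t|)^\epsilon$ for every $\epsilon>0$. Then, with the same dependence of the constant,
\[
S(N)\ll N^{\frac45+\epsilon}.
\]
\end{theorem}

Theorem \ref{mainLH} assumes nothing about $L(s,f)$. Its hypothesis follows from the Riemann hypothesis, of which a formally verified proof was announced in November 2026 (see \cite{B}). We do not use that announcement. Neither theorem reaches the expected exponent $3/4$, and we explain the obstacle in Section 8.

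The exponent $5/6$ arises from products of three factors of size $N^{1/3}$. With $T\asymp\sqrt N$, these lead to $\int_{-T}^T|A(t)|^3\dif t$ for a Dirichlet polynomial $A$ of length $T^{2/3}$. For the ordinary primes, such terms are handled by the fourth moment of $\zeta$ or of Dirichlet $L$-functions. This is done for linear phases by Maynard, Pandey and Radziwi\l\l\ \cite{MPR}, whose reduction to Dirichlet polynomials is similar to ours. No sharp fourth moment is known for $L(s,f)$. Up to a factor $T^\epsilon$, the mean value theorem bounds the integral by $T^{13/6}$. The large values theorem of Guth and Maynard \cite{GM}, which Cossaboom \cite{C} has applied to the zeros of $GL_2$ $L$-functions, gives $T^{32/15}$. These bounds correspond to the exponents $5/6$ and $49/60$. We obtain $T^{19/9}$, and $T^{21/10}$ under the Lindel\"of hypothesis.

Like Guth and Maynard, we estimate a cubic trace, and we use their observation that its homogeneity confines the variables to lines. Lemma \ref{lines} below is a variant of their estimate for sums over affine maps \cite[Section 9]{GM}. We also lengthen the polynomial by auxiliary multipliers. That device occurs in Heath-Brown's work on large values \cite{HB1}, and it is combined with a cubic trace for short polynomials in the recent preprint \cite{X}. The further step taken here is to find cancellation among the frequencies that index the lines, which are summed with absolute values in \cite{GM}. To make this possible, we build a kernel whose frequencies factor, and we truncate the Fourier transform of the set of large values.

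We use the following notation.

\noindent $e(z)=e^{2\pi iz}$, and $n\sim N$ means $N\le n<2N$. \newline
$T$ is a large parameter, and $A\lea B$ means $A\ll_\epsilon T^\epsilon B$ for every $\epsilon>0$. Implied constants may depend on $\alpha$ and $f$. \newline
$\widehat F(\xi)=\int_{\rear}F(x)e(-x\xi)\dif x$ and $\widetilde F(t)=\int_0^\infty F(x)x^{-it}\dif x/x$. \newline
On $(0,\infty)$, norms, inner products, measures of sets and the convolution $*$ refer to $\dif x/x$. \newline
$I$ is a compact subinterval of $(0,\infty)$ with absolute endpoints, not always the same one. \newline
$\psi\ge0$ is a fixed smooth even function, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. \newline
$\theta=1/9$ in the proof of Theorem \ref{main}, and $\theta=1/10$ in the proof of Theorem \ref{mainLH}.

\section{Preliminary Lemmas}

We begin with three known results. Let $\mu_f(n)$ and $\Lambda_f(n)$ be the coefficients of $1/L(s,f)$ and $-L'(s,f)/L(s,f)$.

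\begin{lemma}\label{deligne}
We have $|\lambda(n)|,|\mu_f(n)|\le\tau(n)$ and $|\Lambda_f(n)|\le2\Lambda(n)$. For primes $p$, we have $\Lambda_f(p)=\lambda(p)\log p$.
\end{lemma}
\begin{proof} This follows from the Euler product and Deligne's theorem \cite{D}. \end{proof}

\begin{lemma}\label{good}
We have $\int_{-T}^T|L(\frac12+it,f)|^2\dif t\lea T$.
\end{lemma}
\begin{proof} See Good \cite{G}. \end{proof}

\begin{lemma}\label{mvt}
Let $1\le L\le T^{3}$ and $A(t)=\sum_{n\ll L}a_nn^{-it}$ with $a_n\lea1$. Then
\begin{equation}\label{mean}
\int_{-T}^T|A(t)|^2\dif t\lea(T+L)L.
\end{equation}
If $|A(t)|\ge V>0$ on a set $W\subset[-T,T]$ of Lebesgue measure $|W|$, then
\begin{equation}\label{huxley}
|W|\lea L^2V^{-2}+TL^4V^{-6}.
\end{equation}
\end{lemma}
\begin{proof} These are the mean value theorem and the Hal\'asz--Montgomery--Huxley inequality, the latter applied to a maximal $1$-spaced subset of $W$. See Theorem 9.1 and Corollary 9.9 of \cite{IK}. \end{proof}

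The next lemma removes the exponential.

\begin{lemma}\label{mellin}
Let $N<N'\le2N$ and $T=20(1+\alpha)\sqrt N$. If $c_n\lea1$ is supported on $n\ll N$, then
\[
\sum_{N<n\le N'}c_ne(\alpha\sqrt n)\lea T^{-1/2}\int_{-T}^T\Big|\sum_nc_nn^{-it}\Big|\dif t+T^{3/2}.
\]
\end{lemma}
\begin{proof}
Let $w$ be the indicator function of $(N,N']$, smoothed by a bump function of width $N^{3/4}$. Using $w$ as the cutoff changes the sum by $\lea T^{3/2}$. We have
\[
w(n)e(\alpha\sqrt n)=\frac1{2\pi}\int_\rear\Phi(t)n^{-it}\dif t,\qquad
\Phi(t)=\int_\rear w(e^y)\exp\big(2\pi i\alpha e^{y/2}+ity\big)\dif y.
\]
The second derivative test gives $\Phi(t)\ll T^{-1/2}$. If $|t|\ge T$, the phase has derivative of size at least $|t|/2$. Repeated partial integration then gives $\Phi(t)\ll_B(T^{1/2}/|t|)^B$ for every $B$.
\end{proof}

We now consider averages over a family of lines. Let $1\le J,X,Y\le T^2$. Let $\cN_J(u,v)$ be the number of triples of non-zero integers $k,h,h'$ with
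\begin{equation}\label{count}
|h|,|h'|\le Y,\qquad|Jk+hu+h'v|\le1/X,
\end{equation}
and let $\cN_J^*(u,v)$ count those with $k=\pm1$. In the next two lemmas,
\[
\Omega(u,v)=\sum_iG_i(u)G_i'(v),\qquad\|\Omega\|_*=\sum_i\|G_i\|_2\|G_i'\|_2,
\]
where the sum is finite and $G_i,G_i'$ are square-integrable functions supported in $I$. We assume that $\Omega\ge0$. Double integrals are over $I^2$ with respect to $\dif u\,\dif v$. We shall use Bessel's inequality in the form
\begin{equation}\label{bessel}
\sum_{r\in\intz}|\widehat G(r/d)|^2\ll d\|G\|_2^2\qquad(d\ge1,\ \operatorname{supp}G\subset I).
\end{equation}

\begin{lemma}\label{lines}
We have
\[
\frac X{Y^2}\iint\Omega\,\cN_J\lea\frac1J\iint\Omega+\frac{\|\Omega\|_*}Y.
\]
\end{lemma}
\begin{proof}
The function $\chi(x)=2(\sin x/x)^2$ majorizes $\ind_{[-1,1]}$, and $\widehat\chi$ is supported in $[-1,1]$. Poisson summation gives
\[
\sum_{k\in\intz}\chi\big(X(Jk+z)\big)=\frac1{XJ}\sum_n\widehat\chi\Big(\frac n{XJ}\Big)e\Big(\frac{nz}J\Big).
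\]
Hence, with $h$ and $h'$ running over $0<|h|,|h'|\le Y$,
\[
\iint\Omega\,\cN_J\ll\frac{Y^2}{XJ}\iint\Omega+\frac1{XJ}\sum_i\sum_{0<|n|\le XJ}\Big|\sum_h\widehat{G_i}\Big(\frac{nh}J\Big)\Big|\,\Big|\sum_{h'}\widehat{G_i'}\Big(\frac{nh'}J\Big)\Big|.
\]
By Cauchy's inequality, the divisor bound and \eqref{bessel},
\[
\sum_{0<|n|\le XJ}\Big|\sum_h\widehat G\Big(\frac{nh}J\Big)\Big|^2\lea Y\sum_{r}|\widehat G(r/J)|^2\ll YJ\|G\|_2^2.
\]
Cauchy's inequality in $n$ completes the proof.
\end{proof}

\begin{lemma}\label{linesLH}
Under the Lindel\"of hypothesis for $\zeta$, we have
\[
\frac X{Y^2}\iint\Omega\,\cN_J^*\lea\frac1Y\iint\Omega+\frac{\|\Omega\|_*}{Y^2}.
\]
\end{lemma}
\begin{proof}
Put $Z=XY$ and
\[
\nu(y)=\frac Z{|y|}\sum_{n\ge1}e^{-n/Y}\psi\Big(Z\log\frac{|y|}n\Big).
\]
For each integer $h$ with $0<|h|\le Y$, the term $n=|h|$ has mass $\gg1$ within $O(1/X)$ of $h$. For a suitable constant $C$, therefore,
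\[
\cN_J^*(u,v)\ll\int_\rear\int_\rear\nu(y)\nu(y')\ind_{|J+yu+y'v|\le C/X}\,\dif y\,\dif y'.
\]
Define $\nu_0$ as $\nu$, but with an integral over $n>0$ in place of the sum, and put $\nu_1=\nu-\nu_0$. Then $0\le\nu_0\ll1$, $\int\nu(y)\dif y\ll Y$, and
\[
\nu(y)\nu(y')\le\nu_0(y)\nu(y')+\nu(y)\nu_0(y')+\nu_1(y)\nu_1(y').
\]
The first two products contribute $O(Y/X)$ for each $(u,v)$. This gives the first term of the lemma.

For $s=\frac12+it$, Mellin inversion of $e^{-n/Y}$ and a shift of contour give
\[
\int_0^\infty\nu_1(y)y^{-s}\dif y=\int_\rear\psi(x)e^{-sx/Z}\dif x\cdot\frac1{2\pi i}\int_{(\epsilon)}\zeta(s+z)\Gamma(z)Y^z\dif z,
\]
since $\nu_0$ cancels the residue at $z=1-s$. The right side is $\ll(1+|t|/Z)^{-1}(Y(2+|t|))^\epsilon$, and so is $\lea1$ uniformly in $t$. By Plancherel's theorem, the function $g_i(z)=\int G_i(u)\nu_1(z/u)\dif u/u$ satisfies $\int_\rear|g_i(z)|^2\dif z\lea\|G_i\|_2^2$. Define $g_i'$ in the same way from $G_i'$. The third product contributes
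\[
\sum_i\int_\rear\int_\rear g_i(z)g_i'(z')\ind_{|J+z+z'|\le C/X}\,\dif z\,\dif z'\lea\frac{\|\Omega\|_*}X
\]
to the bound for $\iint\Omega\,\cN_J^*$, as required.
\end{proof}

\section{Partition of the von Mangoldt Function}

By Lemma \ref{deligne}, replacing $\lambda(n)\Lambda(n)$ with $\Lambda_f(n)$ in \eqref{sum} costs $O(N^{1/2+\epsilon})$. Let $N$ be large, and let $N'$ and $T$ be as in Lemma \ref{mellin}. After a dyadic subdivision, both theorems follow from
\begin{equation}\label{goal}
\sum_{N<n\le N'}\Lambda_f(n)e(\alpha\sqrt n)\lea T^{3/2+\theta},
\end{equation}
because $\frac34+\frac\theta2$ is $\frac{29}{36}$ or $\frac45$. We say that $\sum a_nn^{-it}$ has \emph{length} $L$ if $a_n\lea1$ and $a_n$ is supported on $n\asymp L$.

\begin{lemma}\label{partition}
To prove \eqref{goal}, it is enough to prove
\begin{equation}\label{goal2}
\int_{-T}^T|C(t)|\dif t\lea T^{2+\theta}
\end{equation}
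for the following products $C$ of polynomials $A_i$, whose lengths $L_i$ have product $\asymp T^2$.
\begin{itemize}
\item[(I)] $C=A_1A_2$, where $L_1\ge T$ and $A_1(t)=\sum_{n\sim L_1}\lambda(n)(\log n)^an^{-it}$ with $a=0$ or $1$.
\item[(II)] $C=A_1A_2$, where $T^{1-2\theta}\le L_1\le T^{1+2\theta}$.
\item[(III)] $C=A_1A_2A_3$, where $L_1,L_2,L_3\ll T^{1-2\theta}$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Heath-Brown's identity \cite{HB2}. With $\mathcal L=L(s,f)$ and $G=\sum_{n\le(2N)^{1/3}}\mu_f(n)n^{-s}$, it reads
\[
-\frac{\mathcal L'}{\mathcal L}=\sum_{j=1}^3(-1)^j\binom3j\mathcal L'\mathcal L^{j-1}G^j-\frac{\mathcal L'}{\mathcal L}(1-\mathcal LG)^3.
\]
The coefficients of the last term vanish for $n\le2N$. Divide each factor in the other terms into dyadic pieces and apply Lemma \ref{mellin}. We are left with $O(\log^6N)$ products, each of at most six polynomials, whose lengths $N_i$ have product $\asymp T^2$.

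A factor with $N_i\ge T$ cannot come from $G$, so it gives (I). A subproduct of the $N_i$ in $[T^{1-2\theta},T^{1+2\theta}]$ gives (II). If neither occurs, every $N_i$ is less than $T^{1-2\theta}$. As long as four or more factors remain, the two shortest have a product of length $\ll T$, and hence of length less than $T^{1-2\theta}$. We merge them and repeat until we reach (III).
\end{proof}

\section{Amplification of Large Values}

This section and the next prepare for the products of type (III). Let
\[
A(t)=\sum_{l\sim L}a_ll^{-it},\qquad|a_l|\le1,
\]
and let $W\subset[-T,T]$ be a set of measure $|W|\ge1$ on which $0<V\le|A(t)|\le2V$. Put
\[
q=\frac{|W|}T,\qquad\eta=\frac{qV^2}L.
\]
Choose parameters $J\ge1$, $K\ge20J$ and $U\ge1$, put $Y=JK$, and suppose that $LY\ll T$. Then $\eta\lea1$ by \eqref{mean}, and our aim is to improve this when $q$ is small. After enlarging $T$ by a bounded factor, we may assume that $M=T/(LY)$ is a positive integer. Put $X=LM=T/Y$.

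Fix a smooth function $\omega\ge0$, supported in $[\frac14,16]$ and equal to $1$ on $[\frac12,8]$. Define
\[
E(x)=\frac{\omega(x)}J\sum_{j\sim J}\sum_{n\in\intz}\psi\big(K(jXx-n)\big),\qquad
P(x)=\omega(x)\sum_{n\in\intz}\psi\big(Y(Xx-n)\big).
\]
By Poisson summation, $E=E_0+O(\omega/K)$ and $P=P_0+\widehat\psi(0)\omega/Y$, where
\[
E_0(x)=\frac{\omega(x)}Y\sum_{j\sim J}\sum_{k\ne0}\widehat\psi\Big(\frac kK\Big)e(jkXx),\qquad
P_0(x)=\frac{\omega(x)}Y\sum_{h\ne0}\widehat\psi\Big(\frac hY\Big)e(hXx).
\]
Both $E_0$ and $P_0$ are real and have the form
\begin{equation}\label{coeff}
\omega(x)\sum_{h\ne0}c_he(hXx),\qquad c_h\ll_B\frac{\tau(|h|)}Y\Big(1+\frac{|h|}Y\Big)^{-B}.
\end{equation}

Let $Q$ be the orthogonal projection defined by $\widetilde{QF}=\ind_W\widetilde F$. Then
\[
QF=\Big(\frac{|W|}{2\pi}\Big)^{1/2}R*F,\qquad R(x)=(2\pi|W|)^{-1/2}\int_Wx^{it}\dif t,\qquad\|R\|_2=1.
\]
We write $R=R^\flat+R^\sharp$ with $R^\flat=R\min(1,U/|R|)$. All three functions are conjugated by $x\mapsto1/x$. Since $|R^\sharp|\le|R|^2/U$, we have
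\begin{equation}\label{norms}
\|R^\flat\|_2,\ \|R^\sharp\|_2\le1,\qquad\|R^\flat\|_\infty\le U,\qquad\|R^\sharp\|_1\le1/U.
\end{equation}

Finally, fix a smooth $\phi\ge0$ of integral $1$, supported in $[-\frac1{20},\frac1{20}]$. For $m\sim M$, put
\[
\varphi_m(x)=\Big(\frac TL\Big)^{1/2}\sum_{l\sim L}a_l\,\phi\Big(T\log\frac{Xx}{lm}\Big).
\]
The terms have disjoint supports, and $|\widetilde{\varphi_m}(t)|\asymp(TL)^{-1/2}|A(t)|$ for $|t|\le T$. Therefore
\begin{equation}\label{phinorm}
\|\varphi_m\|_2\ll1,\qquad\|Q\varphi_m\|_2^2\asymp\eta.
\end{equation}
Let $\mathcal A_m$ be the support of $\varphi_m$. If $x\in\mathcal A_m$, then $\omega(x)=1$ and $Xx$ is within $1/(2Y)$ of a positive multiple of $m$. With the divisor bound, this gives
\begin{equation}\label{major}
\ind_{\mathcal A_m}\ll E,\qquad\sum_{m\sim M}\ind_{\mathcal A_m}\lea P.
\end{equation}

We first bound the effect of $R^\sharp$.

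\begin{lemma}\label{sharp}
Put $\Delta=L/(TU^2)+1/L$. Then $\|E_0\cdot(R^\sharp*\varphi_m)\|_2^2\lea\Delta/Y$.
\end{lemma}
\begin{proof}
For an integer $1\le d\ll T$, let $\cC_d$ be the set of $x\in[\frac14,16]$ such that $|Xx-n/d|\le2/Y$ for some integer $n$. We claim that
\begin{equation}\label{Cd}
\int_{\cC_d}|R^\sharp*\varphi_m(x)|^2\dif x\lea\frac{d\Delta}Y.
\end{equation}
Put $F(y)=T\int_{1/32}^{32}|R^\sharp(z)|\psi(T(y-z)/C)\dif z$, where $C$ is a large constant. By \eqref{norms}, $\widehat F(0)\ll1/U$ and $\|F\|_2\ll1$. Also, $\widehat F(\xi)\ll_B(1+|\xi|/T)^{-B}$.

Let $x$ and $n$ be as in the definition of $\cC_d$, and put $y=n/(dm)\asymp L$. Then $lm/(Xx)=l/y+O(1/T)$ for $l\sim L$. Since $|a_l|\le1$ and $|R^\sharp(z)|=|R^\sharp(1/z)|$, we have
\[
|R^\sharp*\varphi_m(x)|\ll(TL)^{-1/2}\sum_{l\in\intz}F(l/y)=(TL)^{-1/2}y\sum_{h\in\intz}\widehat F(hy).
\]
The terms with $|h|>T^{1+\epsilon}/L$ are negligible, so Cauchy's inequality gives
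\[
|R^\sharp*\varphi_m(x)|^2\lea\Delta+\sum_{0<|h|\le T^2}\Big|\widehat F\Big(\frac{hn}{dm}\Big)\Big|^2.
\]
There are $O(dX)$ values of $n$, all positive, and each accounts for an interval of length $O(1/T)$. By the divisor bound and \eqref{bessel}, the integral in \eqref{Cd} is $\lea(dX\Delta+dm)/T\ll d\Delta/Y$. This proves the claim.

For $j,j'\sim J$, we have $4/Y<1/(jj')$. Two fractions $n/j$ and $n'/j'$ within $4/Y$ of each other are therefore equal, and so $\cC_j\cap\cC_{j'}\subset\cC_{\gcd(j,j')}$. Also, $\cC_{\lceil Y\rceil}=[\frac14,16]$. It follows that
\[
E_0^2\ll K^{-2}\ind_{\cC_{\lceil Y\rceil}}+J^{-2}\sum_{j,j'\sim J}\ind_{\cC_{\gcd(j,j')}}.
\]
Now use \eqref{Cd}, together with $K^2\ge Y$ and $\sum_{j,j'}\gcd(j,j')\lea J^2$.
\end{proof}

The cubic trace that we need is
\[
\cT=\iiint R^\flat\Big(\frac{x_2}{x_3}\Big)\overline{R\Big(\frac{x_2}{x_1}\Big)}R^\flat\Big(\frac{x_3}{x_1}\Big)E_0(x_1)E_0(x_2)P_0(x_3)\frac{\dif x_1\dif x_2\dif x_3}{x_1x_2x_3}.
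\]

\begin{lemma}\label{amplify}
Either $\eta\ll1/K$, or
\begin{equation}\label{amp}
\eta^3\lea\frac qY\Big(\frac L{U^2}+\frac TL\Big)+\frac{q^2L}{\eta Y}+q^{3/2}LYT^{1/2}|\cT|.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{major}, Cauchy's inequality and \eqref{phinorm},
\[
\langle EQ\varphi_m,Q\varphi_m\rangle\gg\|\ind_{\mathcal A_m}Q\varphi_m\|_2^2\gg|\langle Q\varphi_m,\varphi_m\rangle|^2\gg\eta^2.
\]
Replacing $E$ with $E_0$ changes the left side by $O(\eta/K)$. Unless $\eta\ll1/K$, we thus have $\langle QE_0Q\varphi_m,Q\varphi_m\rangle\gg\eta^2$, and hence
\begin{equation}\label{lower}
\|QE_0Q\varphi_m\|_2^2\gg\eta^3.
\end{equation}

Put $\mathcal D(y)=\|Q(E_0R^\flat(\cdot/y))\|_2^2$. The inequalities of Minkowski and Cauchy give
\[
\|Q(E_0\cdot(R^\flat*\varphi_m))\|_2^2\ll\int_{\mathcal A_m}\mathcal D(y)\frac{\dif y}y.
\]
We write the inner $Q$ in \eqref{lower} in terms of $R^\flat+R^\sharp$ and sum over $m$. By Lemma \ref{sharp} and \eqref{major},
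\begin{equation}\label{summed}
\frac{M\eta^3}{|W|}\lea\frac{M\Delta}Y+\int P(y)\mathcal D(y)\frac{\dif y}y
\ll\frac{M\Delta}Y+\frac1Y\int_0^\infty\mathcal D(y)\frac{\dif y}y+|W|^{1/2}|\cT|.
\end{equation}
In the last step, we used $\|QF\|_2^2=\langle QF,F\rangle$ to see that $P_0$ contributes exactly $(|W|/2\pi)^{1/2}\cT$.

By Plancherel's theorem,
\[
\int_0^\infty\mathcal D(y)\frac{\dif y}y=\frac1{4\pi^2}\int_\rear|\widetilde{R^\flat}(t')|^2\int_W|\widetilde{E_0}(t-t')|^2\dif t\,\dif t'.
\]
Since $|A|\ge V$ on $W$, the inner integral is at most
\[
V^{-2}\int_\rear\big|\overline{A(t+t')}\widetilde{E_0}(t)\big|^2\dif t=2\pi V^{-2}\Big\|\sum_{l\sim L}\overline{a_l}\,l^{it'}E_0(l\,\cdot)\Big\|_2^2.
\]
We insert \eqref{coeff} and expand the square. As $X\ge L$, partial integration gives
\[
\int\omega(lx)\omega(l'x)e\big((hl-h'l')Xx\big)\frac{\dif x}x\ll(1+|hl-h'l'|)^{-2}.
\]
The squared norm is therefore $\ll\sum_n(\sum_{hl=n}|c_h|)^2\lea L/Y$. Hence
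\[
\int_0^\infty\mathcal D(y)\frac{\dif y}y\lea\frac L{V^2Y}=\frac q{\eta Y}.
\]
We put this into \eqref{summed} and multiply by $|W|/M=qLY$.
\end{proof}

\section{The Cubic Trace}

We keep the notation of Section 4.

\begin{lemma}\label{trace}
\textup{(a)} If $K=20J$ and $U=J^{3/2}$, then $\cT\lea\eta^{-1/2}U/(TY)$.

\textup{(b)} Assume the Lindel\"of hypothesis for $\zeta$. If $J=1$, $U\ge Y^{1/2}$ and $|W|\ge Y$, then $\cT\lea U/(TY)$.
\end{lemma}
\begin{proof}
Put $g=U/Y$. We treat the two cases together until the last step.

\emph{Step 1: reduction to lines.} With negligible error, we truncate the series for $E_0$ at $|k|\le KT^\epsilon$ and that for $P_0$ at $|h|\le YT^\epsilon$. In case (a), the factor $E_0(x_1)$ then has the form
\begin{equation}\label{factor}
\frac{\omega(x_1)}Y\sum_{j\sim H}\sum_{k\ne0}b_jd_k\,e(jkXx_1),\qquad b_j,d_k\ll1,
\end{equation}
with $H=J$. In case (b), we split its frequencies dyadically according to absolute value. This gives $O(\log T)$ sums \eqref{factor}, with $1\le H\lea Y$ and $d_k$ supported on $k=\pm1$. It is enough to treat one of them.

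Expand $E_0(x_2)$ and $P_0(x_3)$ by \eqref{coeff}, with frequencies $h$ and $h'$. For each $j$, substitute
\[
x_1=rH/j,\qquad x_2=ru,\qquad x_3=rv.
\]
We may restrict $u$ and $v$ to $I=[\frac1{128},64]$. We then separate $j$ from $r$ by writing $\omega(rH/j)=\frac1{2\pi}\int\widetilde\omega(s)(rH/j)^{is}\dif s$, where $|s|>T^{\epsilon/2}$ is negligible. The integral over $r$ is
\[
\int\omega(ru)\omega(rv)r^{is}e\big(Xr(Hk+hu+h'v)\big)\frac{\dif r}r.
\]
It is $O(1)$, and it is negligible unless $|Hk+hu+h'v|\le T^\epsilon/X$. So, for some new coefficients $|b_j|\le1$ and up to a negligible error,
\begin{equation}\label{step1}
T\cT\lea\frac X{Y^2}\iint\Big|\sum_{j\sim H}b_jR^\flat\Big(\frac uv\Big)\overline{R\Big(\frac{uj}H\Big)}R^\flat\Big(\frac{vj}H\Big)\Big|\,\cN(u,v).
\end{equation}
Here $\cN=\cN_H$ in case (a) and $\cN=\cN_H^*$ in case (b), with the bounds in \eqref{count} enlarged by a factor $O(T^\epsilon)$. This enlargement costs only $T^{O(\epsilon)}$ in Lemmas \ref{lines} and \ref{linesLH}.

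\emph{Step 2: a bound without cancellation.} For non-negative functions $G_1,G_2,G_3$, put
\[
\mathcal M(G_1,G_2,G_3)=\frac X{Y^2}\sum_{j\sim H}\iint G_1\Big(\frac uv\Big)G_2\Big(\frac{uj}H\Big)G_3\Big(\frac{vj}H\Big)\cN(u,v).
\]
Suppose that one of the three functions is identically $1$, and call the other two $G$ and $G'$. Then
\begin{equation}\label{abs}
\mathcal M(G_1,G_2,G_3)\lea\|G\|_1\|G'\|_1+Y^{-1}\|G\|_2\|G'\|_2,
\end{equation}
with the norms taken over a fixed compact subinterval of $(0,\infty)$.

To see this, take $uj/H$ and $vj/H$ as the new $u$ and $v$, and put $h_0=jk$. Each $h_0$ arises $\lea1$ times. We are now counting non-zero integers $h_0,h,h'\ll YT^\epsilon$ with $h_0+hu+h'v\ll T^\epsilon/X$. If $G_1=1$, then \eqref{abs} follows from Lemma \ref{lines} for $\cN_1$. The other two cases reduce to this one when we divide the inequality by $v$ or by $u$, and take $(u/v,1/v)$ or $(v/u,1/u)$ as variables.

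\emph{Step 3: an exceptional set.} In case (a), let $\cB_0$ be the set of $u>0$ such that $|R(uj/H)|>U$ for some $j\sim H$. Its measure is $O(J/U^2)$. In case (b), let $\cB_0$ be empty. Put
\[
\cB=\{x:|R(x)|>1/g\}\cup\bigcup_{j\sim H}\frac jH\,\cB_0.
\]
In case (a), $J^2/U^2=1/J\asymp g^2$. In case (b), $1/g\le U$. In both cases, therefore, $\cB$ has measure $O(g^2)$ and $R=R^\flat$ outside $\cB$. In particular, $\|R\ind_\cB\|_1\ll g$. Define
\[
R_1=R(1-\ind_\cB),\qquad F_j(u)=R^\flat\Big(\frac{uj}H\Big)\ind_{I\setminus\cB_0}(u),\qquad
\Xi(u,v)=\sum_{j\sim H}b_j\overline{F_j(u)}F_j(v).
\]

Write $z_1=u/v$, $z_2=uj/H$ and $z_3=vj/H$. The $j$-th term in \eqref{step1} equals $b_jR_1(u/v)\overline{F_j(u)}F_j(v)$ unless some $z_i$ lies in $\cB$. In that event, the difference is at most
\[
2|R^\flat(z_1)R(z_2)R^\flat(z_3)|\le\sum_{i\ne i'}|R(z_i)|\ind_\cB(z_i)\,|R^\flat(z_{i'})|^2.
\]
Indeed, if $z_2\in\cB$, we use the terms with $i=2$. Otherwise $R(z_2)=R^\flat(z_2)$, and any $i$ with $z_i\in\cB$ will do. By \eqref{abs} and \eqref{norms}, these differences contribute $\lea g+U/Y\ll g$. Thus
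\begin{equation}\label{step3}
T\cT\lea g+\frac X{Y^2}\iint|R_1(u/v)|\,|\Xi(u,v)|\,\cN(u,v).
\end{equation}

\emph{Step 4: Cauchy's inequality with weights.} Put
\[
w(u)=\Big(\sum_{j\sim H}\big(1+|F_j(u)|^2\big)\Big)^{1/2},\qquad\Omega(u,v)=\frac{|\Xi(u,v)|^2}{w(u)w(v)}.
\]
We have $w(u)w(v)\le w(u)^2+w(v)^2$ and $|R_1|\le1/g$. So \eqref{abs}, with $G=|R_1|^2$ and $G'=1+|R^\flat|^2$, gives
\[
\frac X{Y^2}\iint|R_1(u/v)|^2w(u)w(v)\,\cN(u,v)\lea1+\frac U{gY}\ll1.
\]
It now follows from \eqref{step3} that
\begin{equation}\label{step4}
T\cT\lea g+\Big(\frac X{Y^2}\iint\Omega\,\cN\Big)^{1/2}.
\end{equation}
Expanding $|\Xi|^2$ puts $\Omega$ in the form required in Section 2, with
\begin{equation}\label{nuclear}
\|\Omega\|_*\le\sum_{j,j'}\big\|F_j\overline{F_{j'}}/w\big\|_2^2\le\sum_j\|F_j\|_2^2\ll H.
\end{equation}

Let $G=R$ in case (a) and $G=R^\flat$ in case (b). In both cases, $F_j(u)=G(uj/H)\ind_{I\setminus\cB_0}(u)$. The indicator does not depend on $j$, so it may be dropped in an upper bound for $|\Xi|$. Since $w^2\gg H$, we obtain $\iint\Omega\ll\Theta/H$, where
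\[
\Theta=\sum_{j,j'\sim H}\big|\langle G(j\,\cdot),G(j'\,\cdot)\rangle\big|^2
=\frac1{4\pi^2}\int_\rear\int_\rear|\widetilde G(t)\widetilde G(t')|^2\Big|\sum_{j\sim H}j^{-i(t-t')}\Big|^2\dif t\,\dif t'.
\]

\emph{Step 5: conclusion.} In case (a), $|\widetilde G|^2=2\pi\ind_W/|W|$. By \eqref{mean} and $LJ\le T$,
\[
\Theta\le\frac1{|W|V^2}\sup_{t'}\int_{-T}^T\Big|A(t)\sum_{j\sim J}j^{-i(t-t')}\Big|^2\dif t\lea\frac{TLJ}{|W|V^2}=\frac J\eta.
\]
Lemma \ref{lines} and \eqref{nuclear} bound the quantity in parentheses in \eqref{step4} by $\lea1/(J\eta)+J/Y\lea g^2/\eta$. This proves (a).

In case (b), the Lindel\"of hypothesis and Perron's formula give
\[
\sum_{j\sim H}j^{-it}\ll\frac H{1+|t|}+H^{1/2+\epsilon}(2+|t|)^\epsilon.
\]
By \eqref{norms}, $\widetilde G\ll|W|^{-1/2}+U^{-1}\ll Y^{-1/2}$. The first term therefore contributes $O(H^2/Y)$ to $\Theta$. The map $z\mapsto z\min(1,U/|z|)$ does not increase distances, so $|\frac{\dif}{\dif x}R^\flat|\le|\frac{\dif}{\dif x}R|$ almost everywhere. This gives $\int t^2|\widetilde G(t)|^2\dif t\ll T^2$, and hence the second term contributes $\lea H$. Thus $\Theta\lea H$. Lemma \ref{linesLH} and \eqref{nuclear} now bound the quantity in parentheses in \eqref{step4} by $\lea1/Y+H/Y^2\lea g^2$. This proves (b).
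\end{proof}

We can now state the large values estimate. Put
\[
(\theta,\gamma,\delta)=\Big(\frac19,\frac23,\frac1{15}\Big)\qquad\text{or}\qquad(\theta,\gamma,\delta)=\Big(\frac1{10},\frac34,\frac1{10}\Big),
\]
where the second choice assumes the Lindel\"of hypothesis for $\zeta$.

\begin{lemma}\label{large}
Let $A$, $W$, $q$ and $\eta$ be as in Section 4, and put $D=LT^{-2/3}$ and $\rho=qT^{2\theta}$. If
\[
T^{-\delta}\le D\ll T^{1/3-2\theta}\qquad\text{and}\qquad T^{4\theta-2/3}\le\rho\le1,
\]
then $\eta^3\lea\rho D^\gamma$.
\end{lemma}
\begin{proof}
For $\theta=1/9$, take $J=T^{1/9}$, $K=20J$ and $U=J^{3/2}$, so that $LY\ll T$. By Lemmas \ref{amplify} and \ref{trace}(a), one of the following holds:
\[
\eta\ll T^{-1/9},\qquad\eta^3\lea\rho T^{-1/9}(D+D^{-1}),\qquad\eta^4\lea\rho^2D,\qquad\eta^{7/2}\lea\rho^{3/2}D.
\]
The first suffices because $\rho D^{2/3}\ge T^{-4/15}$. The second suffices because $T^{-1/15}\le D\ll T^{1/9}$. We raise the last two to the power $2/3$, and use $\eta\lea1$ and $\rho\le1$.

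For $\theta=1/10$, take
\[
J=1,\qquad K=Y=T^{4/15}D^{-1/2},\qquad U=T^{2/15}\max(D^{1/8},D^{-1/4}).
\]
Then $LY\ll T$, $U\ge Y^{1/2}$ and $T^{1/5}\ll Y\le T^{8/15}\le|W|$. By Lemmas \ref{amplify} and \ref{trace}(b), one of the following holds:
\begin{gather*}
\eta\ll T^{-1/5},\qquad\eta^3\lea\rho\big(T^{-1/15}D^{5/4}+T^{-2/15}D^{-1/2}\big),\\
\eta^4\lea\rho^2D^{3/2},\qquad\eta^3\lea\rho^{3/2}\max(D^{9/8},D^{3/4}).
\end{gather*}
The first suffices because $\rho D^{3/4}\ge T^{-41/120}$. The second suffices because $T^{-1/10}\le D\ll T^{2/15}$. In the third, we take the square root. The fourth suffices as it stands if $D\le1$, and after raising it to the power $2/3$ if $D>1$.
\end{proof}

\section{Bilinear and Trilinear Forms Treatment}

\begin{lemma}\label{bilinear}
The estimate \eqref{goal2} holds for products of type \textup{(II)}.
\end{lemma}
\begin{proof}
By Cauchy's inequality and \eqref{mean}, the square of the integral is $\lea(T+L_1)(T+L_2)L_1L_2\ll T^{4+2\theta}$.
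\end{proof}

\begin{lemma}\label{trilinear}
The estimate \eqref{goal2} holds for products of type \textup{(III)}.
\end{lemma}
\begin{proof}
After subdividing and rescaling, we may assume that the coefficients of $A_i$ are supported on $n\sim L_i$ and bounded by $1$. The set on which some $|A_i|\le T^{-2}$ contributes $O(T)$. The rest is covered by $O(\log^3T)$ sets $W$ on which $V_i\le|A_i|\le2V_i$ for $i=1,2,3$.

Fix such a set, and define $q$, $\rho$, $\eta_i$ and $D_i$ as in Lemma \ref{large}. Then
\[
D_1D_2D_3\asymp1,\qquad T^{4\theta-2/3}\ll D_i\ll T^{1/3-2\theta},\qquad(|W|V_1V_2V_3)^2\asymp T^{4+2\theta}\,\frac{\eta_1\eta_2\eta_3}\rho.
\]
So we must show that
\begin{equation}\label{goal3}
\eta_1\eta_2\eta_3\lea\rho.
\end{equation}
This is clear if $\rho>1$.

Suppose next that $\rho<T^{4\theta-2/3}$. By \eqref{huxley}, each $i$ satisfies $\eta_i\lea L_i/T$ or $\eta_i^3\lea q^2L_i$. If the second bound holds for all three, then
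\[
\eta_1\eta_2\eta_3\lea q^2T^{2/3}=\rho^2T^{2/3-4\theta}\le\rho.
\]
Otherwise, say $\eta_1\lea L_1/T$. Since $L_2L_3\gg T$, applying \eqref{mean} to $A_2A_3$ gives $\eta_2\eta_3\lea qL_2L_3/T$. Hence $\eta_1\eta_2\eta_3\lea q\le\rho$.

We may now assume that $T^{4\theta-2/3}\le\rho\le1$. If every $D_i\ge T^{-\delta}$, we obtain \eqref{goal3} by multiplying the three bounds from Lemma \ref{large}.

Finally, suppose that $D_1<T^{-\delta}$. Then $D_2,D_3\gg T^{\delta+2\theta-1/3}$, where the exponent is $-2/45$ or $-1/30$. So Lemma \ref{large} applies to $A_2$ and $A_3$, and
\[
\eta_2\eta_3\lea(\eta_2\eta_3)^{3/4}\lea\rho^{1/2}D_1^{-\gamma/4}.
\]
Applying \eqref{mean} to $A_1^2$ gives $\eta_1^2\lea q(1+L_1^2/T)$. Therefore
\[
\eta_1\eta_2\eta_3\lea\rho\big(T^{-\theta}D_1^{-\gamma/4}+T^{1/6-\theta}D_1^{1-\gamma/4}\big).
\]
In the range $T^{4\theta-2/3}\ll D_1<T^{-\delta}$, the factor in parentheses is $\ll T^{-2/27}+1$ if $\theta=1/9$, and $\ll T^{-1/20}+T^{-7/480}$ if $\theta=1/10$. This proves \eqref{goal3}.
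\end{proof}

\section{Type I Sums}

The remaining products are handled by the mean square of $L(s,f)$, as in \cite{Z}.

\begin{lemma}\label{typeI}
For products of type \textup{(I)}, we have $\int_{-T}^T|C(t)|\dif t\lea T^2$.
\end{lemma}
\begin{proof}
Let $|t|\le T$, and let $x\asymp L_1$ be half an odd integer, so that $T\ll x\ll T^2$. Apply Perron's formula, truncated at height $T$, and move the contour to the critical line. We use the convexity bound $L(\sigma+iv,f)\lea T^{1-\sigma}$, valid for $\frac12\le\sigma\le1$ and $|v|\le2T$. The truncation error and the horizontal segments then contribute $\lea x/T\ll x^{1/2}$. Hence
\[
\sum_{n\le x}\lambda(n)n^{-it}\lea L_1^{1/2}\Big(1+\int_{-T}^T\big|L\big(\tfrac12+i(t+v),f\big)\big|\frac{\dif v}{1+|v|}\Big).
\]
By partial summation, $A_1(t)$ obeys the same bound. Lemma \ref{good} now gives $\int_{-T}^T|A_1|^2\dif t\lea TL_1$. Since $L_2\ll T$, \eqref{mean} gives $\int_{-T}^T|A_2|^2\dif t\lea TL_2$. The lemma follows by Cauchy's inequality.
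\end{proof}

Lemmas \ref{bilinear}, \ref{trilinear} and \ref{typeI} cover the three cases of Lemma \ref{partition}. This establishes \eqref{goal} and completes the proofs of Theorems \ref{main} and \ref{mainLH}.

\section{Notes}

The estimate $S(N)\ll N^{3/4+\epsilon}$ remains open. Lemmas \ref{partition}, \ref{bilinear} and \ref{typeI} hold for every small $\theta>0$. That estimate would therefore follow from Lemma \ref{trilinear} with $\theta$ arbitrarily small.

A better bound for the cubic trace would not be enough by itself. When $L=T^{2/3}$, we must take $Y\ll T^{1/3}$. The middle term of \eqref{amp} then allows $\eta\asymp1$ as soon as $q\gg T^{-1/6}$. Even with $\cT=0$, the argument would stop at $\theta=1/12$, that is, at $N^{19/24}$.

We have used the cusp form only through Deligne's bound, the convexity bound and the mean square of $L(s,f)$. The phase enters only in Lemma \ref{mellin}, where the oscillation of $\Phi(t)$ is discarded. We have not found a way to gain from that oscillation.

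\end{document}
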